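# Balanced Sparsity-certifying Decompositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Streinu and Theran showed that, for $k<\ell\le 2k-1$, the tight pebble-game graphs are exactly the graphs with a proper decomposition into $\ell$ trees covering every vertex $k$ times. Their theorem does not control the sizes of the trees, which may be single vertices. We show that all the trees can be made large. Each can be required to contain a third of the vertices, and half of them when $\ell\le 3k/2$. The same holds for vertex weights, and in the weighted form these constants are optimal for every $k$ and $\ell$. The proof rests on a new characterization of tight graphs by cubic trees on the vertex set. For Laman graphs, it also gives a characterization by matrices with entries $0,\pm1$.

## 1. Introduction and preliminaries

This paper is about the shape of the tree decompositions that certify sparsity. Graphs may have parallel edges, and $G=(V,E)$ always has $n\ge2$ vertices.

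In the lower range $0\le\ell\le k$, the trees in such a decomposition are spanning. When $\ell>k$ they cannot all be spanning, and we ask how large the smallest can be made. Unless stated otherwise,
$$k<\ell\le 2k-1,\qquad \eta=\ell-k .$$

### 1.1 Sparse graphs

A graph is **$(k,\ell)$-sparse** if $m'\le kn'-\ell$ for every subgraph with $n'$ vertices and $m'\ge1$ edges. It is **tight** if it also has $kn-\ell$ edges in total. For $0\le \ell\le 2k-1$, the sparse edge sets are the independent sets of a matroid, and the sparse graphs are those built by the pebble game [11, 18]. By convention, "$(0,0)$-sparse" and "$(0,0)$-tight" both mean edgeless.

We write $r$ for the rank function of the graphic matroid. Summing over connected components shows that, in a $(k,\ell)$-sparse graph,
$$|F|\le k\,r(F)-\eta\qquad\text{for every non-empty }F\subseteq E. \tag{1}$$

### 1.2 Decompositions and weights

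An **$\ell\mathsf Tk$** is a decomposition into $\ell$ edge-disjoint trees, with every vertex in exactly $k$ of them. A single vertex counts as a tree. The trees meet a subgraph with $n'$ vertices and $m'$ edges in $kn'-m'$ pieces. The decomposition is **proper** if this number is at least $\ell$ whenever $n'\ge2$. Thus a graph with a proper $\ell\mathsf Tk$ is tight, and every $\ell\mathsf Tk$ of a tight graph is proper.

An $\ell\mathsf Tk$ has **forest type** if its trees are the components of $k$ spanning forests. Canonical pebble game constructions produce decompositions of this type, with one forest for each color [18].

A **weighting** is a function $w:V\to\mathbb R_{\ge0}$ of total $1$. The weight of a tree is the weight of its vertex set.

## 2. Historical background

Tutte [20] and Nash-Williams [15] proved that the $(k,k)$-tight graphs are the edge-disjoint unions of $k$ spanning trees. Proper decompositions were introduced by Crapo [4] for Laman graphs, that is, $(2,3)$-tight graphs. Tay [19] and Haas [8] extended them to the upper range. The main theorem of Streinu and Theran [18] obtains decompositions of forest type from the pebble game with colors.

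Lovász and Yemini [14] and Haas [8] showed that adding any $\eta$ non-loop edges to a tight graph gives a union of $k$ spanning trees. So one can force a prescribed pair of vertices into different trees. This places no lower bound on the sizes of those trees.

Later work includes hierarchical certificates for Laman graphs [2] and faster recognition algorithms [5]. Decompositions into *spanning* trees have been balanced with respect to degrees [9, 10] and edge weights [1]. We know of no earlier lower bound on the sizes of the trees in an $\ell\mathsf Tk$.

Two results are close in spirit to ours. Győri [7] and Lovász [13] showed that a $c$-connected graph splits into $c$ connected parts of any prescribed sizes. Our problem adds the demand that the unused edges form the remaining trees, and we will see that exact sizes then become impossible. Bernstein [3] used cubic trees to describe the algebraic matroid of rank-two skew-symmetric matrices. Section 8 gives a signed analogue for Laman graphs.

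Our use of generic hyperplanes follows [12, 14]. The two algebraic devices in Section 6, residues and a Jacobi identity, are classical.

## 3. Carvings

Following Seymour and Thomas [17], a **carving** of $V$ is a tree whose leaves are the elements of $V$ and whose other vertices have degree three. We call these $n-2$ other vertices **nodes**, and we call the edges of the carving **links**. Deleting a link divides $V$ into a **split** $\{A,B\}$. Deleting a node divides $V$ into a **tripartition** $\{X,Y,Z\}$, whose classes are the **branches** of the node.

A split $\{A,B\}$ is **removable** if $G$ contains trees with vertex sets $A$ and $B$, and deleting their edges leaves a $(k-1,\ell-2)$-tight graph.

A tripartition $\{X,Y,Z\}$ is **removable** if $G$ contains edge-disjoint trees with vertex sets $X\cup Y$, $Y\cup Z$ and $Z\cup X$, and deleting their edges leaves a $(k-2,\ell-3)$-tight graph.

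Either deletion lowers $\eta$ by one.

## 4. Our results

We begin with the structural theorem.

**Theorem 1 (Carvings certify sparsity).**

(a) *$G$ is $(k,\ell)$-tight if and only if it has a carving in which every split is removable.*

(b) *If $G$ is $(k,\ell)$-tight and $\ell\le3k/2$, then it has a carving in which every tripartition is removable.*

From it we obtain two strengthenings of the upper range theorem of [18]. Each allows $\eta$ unrelated weightings to be balanced at once.

**Theorem 2 (Main Theorem: every tree carries a third).** *Let $w_1,\dots,w_\eta$ be weightings with all values at most $2/3$. Then $G$ is a tight pebble-game graph if and only if it has a proper $\ell\mathsf Tk$ of forest type made of*

- *$2k-\ell$ spanning trees, and*
- *spanning forests $F_1,\dots,F_\eta$, where $F_i$ has two components, each of $w_i$-weight at least $1/3$.*

**Theorem 3 (Main Theorem for $\ell\le 3k/2$: every tree carries a half).** *Let $\ell\le3k/2$ and $n\ge3$, and let $w_1,\dots,w_\eta$ be weightings with all values at most $1/2$. Then $G$ is a tight pebble-game graph if and only if it has a proper $\ell\mathsf Tk$ made of*

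- *$3k-2\ell$ spanning trees, and*
- *$\eta$ triples of trees, where the $i$th triple covers every vertex twice and each of its trees has $w_i$-weight at least $1/2$.*

With uniform weights, every tree has at least $n/3$ or $n/2$ vertices, respectively. If $w_i$ puts weight $1/2$ on each end of a new edge, Theorem 2 recovers the edge-addition theorem of [8, 14].

Together, the two theorems settle the weighted problem for all parameters.

**Corollary 4 (The optimal constants).** *Let $G$ be any $(k,\ell)$-tight graph with $n\ge3$. Let $c$ be the largest number such that, for every weighting with values at most $1/2$, some proper $\ell\mathsf Tk$ of $G$ has all its trees of weight at least $c$. Then*
$$c=\begin{cases}1/2&\text{if }k<\ell\le 3k/2,\\ 1/3&\text{if }3k/2<\ell\le 2k-1.\end{cases}$$
*If only decompositions of forest type are allowed, then $c=1/3$ throughout.*

## 5. A linear model of a tight graph

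In this section we translate tightness into linear algebra. We use three known theorems. For a family of subspaces $(U_e)_{e\in E}$ of a finite-dimensional real vector space, write $U_F=\sum_{e\in F}U_e$.

**Hyperplane sections (Lovász [12]; see also [14]).** Suppose that every $U_e$ is non-zero. If $H$ is the kernel of a linear functional chosen outside a certain proper algebraic subset, then, for every non-empty $F$,
$$\dim\sum_{e\in F}(U_e\cap H)=\min\sum_{i}\bigl(\dim U_{F_i}-1\bigr).$$
The minimum is over partitions of $F$ into non-empty sets $F_i$. We call such an $H$ generic.

**Independent transversals (Rado [16]).** If $\dim U_F\ge|F|$ for all $F$, then there are linearly independent vectors, one from each $U_e$.

**Matroid partition (Edmonds [6]).** If matroids on $E$ with rank functions $r_i$ satisfy $|S|\le\sum_i r_i(S)$ for all $S\subseteq E$, then $E$ can be partitioned into one independent set from each.

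Orient the edges arbitrarily. For $e=uv$, let $b_e=\mathbf 1_u-\mathbf 1_v\in\mathbb R^V$. The parameter $j$ below will be $1$ for Theorem 1(a) and $2$ for Theorem 1(b).

**Lemma 5 (The linear model).** *Let $G$ be tight, and let $j\in\{1,2\}$ satisfy $j\eta\le k$. Let $\rho$ be the rank function of the $(k-j,\ell-j-1)$-sparsity matroid. There are vectors $\lambda_e,y_v\in\mathbb R^{k-1}$ and distinct reals $x_v$ such that, with*
$$s_e=\frac{\langle\lambda_e,\,y_u-y_v\rangle}{x_u-x_v}\qquad(e=uv),$$
*the following hold.*

(i) *The vectors $(\lambda_e,s_e)\otimes b_e$, for $e\in E$, are linearly independent.*

(ii) *For every $S\subseteq E$, the vectors $\lambda_e\otimes b_e$ with $e\in S$ have rank at most $\rho(S)+(j-1)r(S)$.*

*Proof.* Cut the spaces $\mathbb R^{k-j}\otimes b_e$ successively by $\eta-1$ generic hyperplanes, and call the results $P_e$. Before each cut the spaces have dimension at least $k-j-\eta+2\ge1$, so Lovász's theorem applies. By induction on the number of cuts,
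$$\dim P_F=\min\sum_i\bigl((k-j)\,r(F_i)-(\eta-1)\bigr), \tag{2}$$
where the minimum is over partitions of $F$. Indeed, a further cut gives a minimum over a partition and a refinement of it, and for a fixed refinement the best choice is to make the two equal.

The trivial partition gives $\dim P_F\le(k-j)|V(F)|-(\ell-j-1)$. So if vectors chosen from the spaces $P_e$ are independent, their edges form a $(k-j,\ell-j-1)$-sparse set.

Now let $F_1,\dots,F_t$ partition a non-empty set $F$. Apply (1) to the parts and to $F$, and take a convex combination:
$$\begin{aligned}|F|&\le\frac{k-j}{k}\sum_i\bigl(k\,r(F_i)-\eta\bigr)+\frac jk\bigl(k\,r(F)-\eta\bigr)\\&<\sum_i\bigl((k-j)\,r(F_i)-(\eta-1)\bigr)+j\,r(F).\end{aligned}$$
The second step uses $0<j\eta/k\le1$. By (2) and integrality, the spaces
$$U_e=P_e\oplus(\mathbb R^j\otimes b_e)\subseteq\mathbb R^k\otimes b_e$$
satisfy $\dim U_F\ge|F|+1$ for all non-empty $F$.

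Cut once more, by a generic hyperplane $H$ of $\mathbb R^k\otimes\mathbb R^V$. Write its functional as $(y_v,-x_v)_{v\in V}$, where we may take the $x_v$ distinct. The theorems of Lovász and Rado give independent vectors $(\lambda_e,s_e)\otimes b_e\in U_e\cap H$. Membership in $H$ is the formula for $s_e$, so (i) holds.

For (ii), the first $k-j$ coordinates of the $\lambda_e$ give vectors in the spaces $P_e$, which have rank at most $\rho(S)$. The other $j-1$ coordinates contribute at most $(j-1)r(S)$. ∎

Fix these data, and define
$$C=\Bigl\{\bigl(\langle\lambda_e,z_u-z_v\rangle\bigr)_{e=uv}\ :\ z\in(\mathbb R^{k-1})^V\Bigr\}\subseteq\mathbb R^E,\qquad Q=\mathbb R^E/C .$$
Thus $C$ is the column space of the matrix with rows $\lambda_e\otimes b_e$. For $u\ne v$, define a linear map $\tau_{uv}:\mathbb R^{k-1}\to Q$ by
$$\tau_{uv}(\mu)=\sum_{e\text{ joining }u\text{ and }v}b_e(u)\,\langle\lambda_e,\mu\rangle\,\mathbf 1_e\pmod C .$$
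Directly from the definitions,
$$\tau_{vu}=-\tau_{uv},\qquad\sum_{v\ne u}\tau_{uv}=0. \tag{3}$$
Put
$$\kappa_{uv}=\tau_{uv}(y_u-y_v),\qquad q_u=\sum_{v\ne u}\frac{\kappa_{uv}}{x_u-x_v}. \tag{4}$$
By (3), $\kappa_{uv}=\kappa_{vu}$, and the sum of $\kappa_{uv}$ over all unordered pairs is zero. For disjoint sets $A,B$, we write $\tau(A,B)$ and $\kappa(A,B)$ for the sums over $u\in A$ and $v\in B$.

**Lemma 6 (The quotient space).** *The vectors $q_u$ span $Q$, and $\dim Q=n-2$.*

*Proof.* The matrix with rows $(\lambda_e,s_e)\otimes b_e$ has column space $\mathbb R^E$. Its columns are generators of $C$ together with representatives of the $q_u$. So the $q_u$ span $Q$.

They satisfy two independent relations, $\sum q_u=0$ and $\sum x_uq_u=\sum_{\{u,v\}}\kappa_{uv}=0$. Hence $\dim Q\le n-2$. Lemma 5(ii) gives $\dim C\le(k-1)n-\ell+2=|E|-(n-2)$, which is the reverse inequality. ∎

## 6. From the linear model to a carving

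Our goal here is a basis of $Q$ indexed by the nodes of a carving. We eliminate first $x$ and then $y$. The next two lemmas are statements of linear algebra, and $Q$ in them is any real vector space of the stated dimension.

**Lemma 7 (Eliminating $x$).** *Let $|W|=m$ and $\dim Q=m-1$. Let $\kappa_{uv}=\kappa_{vu}\in Q$ for distinct $u,v\in W$, and let the reals $x_u$ be distinct. Suppose that the vectors $q_u=\sum_{v\ne u}\kappa_{uv}/(x_u-x_v)$ span $Q$. Then any $v_1\in W$ begins an ordering $v_1,\dots,v_m$ for which the vectors*
$$\kappa(\{v_1,\dots,v_i\},\{v_{i+1}\}),\qquad 1\le i<m,$$
*form a basis of $Q$.*

*Proof.* We use induction on $m$, the case $m=1$ being trivial. Replace $x_{v_1}$ by a variable $\xi$, and let $D(\xi)=\det(q_v:v\ne v_1)$. The $q_v$ sum to zero and originally span $Q$, so $D$ is not identically zero.

The column $q_v$ depends on $\xi$ only through the term $\kappa_{vv_1}/(x_v-\xi)$. So $D$ is a rational function whose poles are simple and lie among the $x_v$. As $\xi\to\infty$, the columns tend to vectors with sum zero, and so $D\to0$. Therefore $D$ has a pole, say at $x_{v_2}$.

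The residue there is non-zero. This says that $\kappa_{v_1v_2}$ and the vectors $q_v$ with $v\ne v_1,v_2$, evaluated at $\xi=x_{v_2}$, form a basis.

Merge $v_1$ and $v_2$ into one element at position $x_{v_2}$, adding their vectors $\kappa$. The merged system satisfies the hypothesis in $Q/\langle\kappa_{v_1v_2}\rangle$. Apply induction, starting from the merged element. ∎

A **hierarchy** on $W$ is a rooted binary tree with leaf set $W$. Each of its $|W|-1$ internal vertices $t$ has two children, with leaf sets $A_t$ and $B_t$. We call $A_t\cup B_t$ a **cluster**. An ordering $v_1,\dots,v_m$ defines a **caterpillar**, the hierarchy whose clusters are its initial segments of size at least two.

The next lemma is the main step. The hierarchy in its conclusion may have to differ from the one in its hypothesis.

**Lemma 8 (Eliminating $y$).** *Let $|W|=m$ and $\dim Q=m-1$, and let $\tau_{uv}=-\tau_{vu}$ be linear maps $\mathbb R^p\to Q$. For $y\in(\mathbb R^p)^W$, put $\kappa_{uv}=\tau_{uv}(y_u-y_v)$. Suppose that the vectors $\kappa(A_t,B_t)$ form a basis of $Q$, for some hierarchy and some $y$. Then there are a hierarchy and vectors $\mu_t\in\mathbb R^p$ such that the vectors $\tau(A_t,B_t)\mu_t$ form a basis of $Q$.*

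*Proof.* We use induction on $m$. The cases $m\le2$ are immediate. Let $m\ge3$, and suppose that the conclusion fails. For each hierarchy $T$, consider
$$D_T(y)=\det\bigl(\kappa(A_t,B_t)\bigr)_t ,$$
which is defined up to sign. It is a homogeneous polynomial of degree $m-1$ in $y$. We will show that every $D_T$ is zero, contrary to the hypothesis.

*Step 1: extra vanishing on clusters.* Let $S\ne W$ be a cluster of $T$, and fix $a\in S$. For $u\in S\setminus\{a\}$, replace the variable $y_u$ by $z_u=y_u-y_a$. We claim that every monomial of $D_T$ has degree at least $|S|$ in $z$.

The $|S|-1$ columns belonging to clusters contained in $S$ are linear in $z$. So every monomial has degree at least $|S|-1$ in $z$. The part of degree exactly $|S|-1$ is obtained by setting $z=0$ in the other $m-|S|$ columns. Those columns then become the vectors of the hierarchy $T/S$ in the contracted system. In this system $S$ is a single element, and its maps are $\tau(S,\{v\})$.

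Suppose that this part is non-zero at some point. At that point, let $Q_1$ be the span of the $m-|S|$ contracted columns. The system on $S$ satisfies the hypothesis of the lemma in $Q/Q_1$. Induction gives a hierarchy on $S$ and vectors $\tau(A_t,B_t)\mu_t$ that form a basis of a complement $Q_2$ of $Q_1$.

The contracted system now satisfies the hypothesis in $Q/Q_2$, so induction applies to it too. Substitute the first hierarchy for the leaf $S$ of the second. This gives the conclusion of the lemma, which we assumed false. The claim follows.

Since $D_T$ has degree $m-1$, the claim has two consequences.

- **(A)** If neither child of the root is a leaf, then $D_T=0$. Applying the claim to both children shows that every monomial would have degree at least $m$.
- **(B)** If a child of the root is a leaf $v$, then $D_T$ does not depend on $y_v$. Applying the claim to $W\setminus\{v\}$ accounts for the whole degree.

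*Step 2: a three-term identity.* For disjoint sets $A,B,K$,
$$\kappa(A,B)\wedge\kappa(A\cup B,K)+\kappa(B,K)\wedge\kappa(B\cup K,A)+\kappa(K,A)\wedge\kappa(K\cup A,B)=0.$$
This is the identity $\alpha\wedge(\beta+\gamma)+\beta\wedge(\gamma+\alpha)+\gamma\wedge(\alpha+\beta)=0$.

Suppose that three hierarchies agree except in how they join three subtrees, namely as $((A,B),K)$, $((B,K),A)$ and $((K,A),B)$. All their other columns coincide, so
$$\pm D_{T_1}\pm D_{T_2}\pm D_{T_3}=0 \tag{5}$$
for suitable signs.

*Step 3: only caterpillars remain.* Suppose that $T$ has an internal vertex $t$ with no leaf child. We prove $D_T=0$ by induction on the least depth of such a $t$. Depth zero is (A). Otherwise, apply (5) to the two children of $t$ and its sibling. In each of the other two hierarchies, the vertex in the position of the parent of $t$ has no leaf child. Their determinants vanish by induction, and hence so does $D_T$.

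*Step 4: caterpillars vanish.* Consider the caterpillar of $v_1,\dots,v_m$. For $2\le i\le m-2$, apply (5) to $\{v_1,\dots,v_i\}$, $\{v_{i+1}\}$ and $\{v_{i+2}\}$. One term vanishes by Step 3. So exchanging $v_{i+1}$ and $v_{i+2}$ changes the determinant at most by a sign.

Any of $v_3,\dots,v_m$ can thus be moved to the last position. By (B), the determinant depends only on $y_{v_1}$ and $y_{v_2}$. It is translation invariant, so it is a form of degree $m-1$ in $y_{v_1}-y_{v_2}$.

Finally, apply (5) to the leaves $v_1,v_2,v_3$. With $\alpha=y_{v_1}-y_{v_2}$ and $\beta=y_{v_2}-y_{v_3}$, we get
$$f(\alpha)+g(\beta)+h(\alpha+\beta)=0,$$
where $f,g,h$ are forms of degree $m-1\ge2$ and $\pm f$ is the determinant of our caterpillar. Differentiating once in $\alpha$ and once in $\beta$ shows that all second derivatives of $h$ vanish. So $h=0$. Setting $\beta=0$ now gives $f=0$.

Every $D_T$ is therefore zero, a contradiction. ∎

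We return to the space $Q$ of Section 5. By (3), every tripartition of $V$ satisfies
$$\tau(X,Y)=\tau(Y,Z)=\tau(Z,X). \tag{6}$$
So each node $t$ of a carving has a map $\tau_t$, defined up to sign, which can be computed from *any* two of its branches. This symmetry will let a single basis serve for all the splits.

**Lemma 9 (A basis indexed by nodes).** *There are a carving of $V$ and vectors $\mu_t$ such that the vectors $\tau_t\mu_t$ form a basis of $Q$.*

*Proof.* In $Q\oplus\mathbb R$, put $\tilde\kappa_{uv}=(\kappa_{uv},1)$ and define $\tilde q_u$ as in (4). These vectors project onto the $q_u$, and $\sum x_u\tilde q_u=(0,\binom n2)$. By Lemma 6 they span $Q\oplus\mathbb R$, which has dimension $n-1$.

Lemma 7 gives an ordering $v_1,\dots,v_n$ for which the $n-1$ vectors $\kappa(\{v_1,\dots,v_i\},\{v_{i+1}\})$ span $Q$. Their sum is $\sum_{\{u,v\}}\kappa_{uv}=0$, so the first $n-2$ form a basis.

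Lemma 8 therefore applies to $W=V\setminus\{v_n\}$. Join $v_n$ to the root of the resulting hierarchy to obtain the carving. ∎

## 7. Balanced decompositions

We now convert the basis of Lemma 9 into trees and prove the main theorems.

Fix the carving of Lemma 9, and let $f$ be one of its links or nodes. It divides $V$ into two or three classes. For $S\subseteq E$, let $S_0$ be the set of edges of $S$ with both ends in the same class.

If $f$ is a node with branches $X,Y,Z$, define its **turning vector** $\omega_f\in\mathbb R^E$. Its entry is $1$ on edges directed from $X$ to $Y$, from $Y$ to $Z$ or from $Z$ to $X$. It is $-1$ on edges in the opposite directions, and $0$ inside the classes.

A vector is a **coboundary on $S$** if, for some $h:V\to\mathbb R$, it equals $h(u)-h(v)$ on every $uv\in S$. Equivalently, it is orthogonal to the cycle space of $S$. Put $\delta(S)=1$ if $f$ is a node and $\omega_f$ is not a coboundary on $S$. Put $\delta(S)=0$ otherwise.

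**Lemma 10 (The rank inequality).** *For every $S\subseteq E$,*
$$|S|\le\rho(S)+(j-1)\,r(S)+r(S_0)+\delta(S).$$

*Proof.* For each node $t\ne f$, let $X_t,Y_t$ be its two branches leading away from $f$. They lie in the same class of $f$. By (6), $\tau_t\mu_t$ has a representative $g_t\in\mathbb R^E$ supported on the edges between $X_t$ and $Y_t$.

If $f$ is a node, put $g_f=(\langle\lambda_e,\mu_f\rangle\,\omega_f(e))_e$. By (6), this represents $\pm3\tau_f\mu_f$.

By Lemma 9, $C$ and all the $g_t$ span $\mathbb R^E$. So their restrictions to $S$ span $\mathbb R^S$. We bound the three contributions to this dimension.

First, the restriction of $C$ has dimension at most $\rho(S)+(j-1)r(S)$, by Lemma 5(ii).

Second, for each $t\ne f$ with $g_t|_S\ne0$, pick an edge of $S$ between $X_t$ and $Y_t$. These edges are distinct and lie in $S_0$. Suppose that some of them formed a cycle, and choose among their nodes a $t$ with $X_t\cup Y_t$ maximal. Every other edge of the cycle lies inside $X_t$, inside $Y_t$, or outside both. Then exactly one edge of the cycle leaves $X_t$, which is impossible. So the picked edges form a forest, and there are at most $r(S_0)$ of them.

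Third, if $f$ is a node and $\omega_f$ is the coboundary of $h$ on $S$, then $g_f$ agrees on $S$ with the element of $C$ given by $z_v=h(v)\mu_f$. So $g_f$ adds at most $\delta(S)$ to the dimension. ∎

**Proof of Theorem 1(a).** Let $G$ be tight and take $j=1$. For a link with split $\{A,B\}$, Lemma 10 reads $|S|\le\rho(S)+r(S_0)$. By matroid partition, $E$ divides into a $(k-1,\ell-2)$-sparse set and a forest with no edge between $A$ and $B$.

These have at most $(k-1)n-\ell+2$ and $n-2$ edges. The two bounds sum to $|E|$, so both are attained. Hence the split is removable.

Conversely, suppose that all splits of a carving are removable. Then $G$ has no loops and has $kn-\ell$ edges. Any set of $n'\ge2$ vertices meets both sides of some split. It therefore spans at most
$$(k-1)n'-(\ell-2)+(n'-2)=kn'-\ell$$
edges. ∎

**Proof of Theorem 1(b).** The hypothesis $\ell\le3k/2$ says that $2\eta\le k$, so we may take $j=2$. Let $f$ be a node with branches $X,Y,Z$. For $S\subseteq E$, put
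$$R(S)=r(S[X\cup Y])+r(S[Y\cup Z])+r(S[Z\cup X]),$$
where $S[A]$ is the set of edges of $S$ inside $A$. We claim that
$$R(S)\ge r(S)+r(S_0)+\delta(S). \tag{7}$$

Let $S_1,S_2,S_3$ be the sets of edges of $S$ joining the three pairs of classes. Then $\sum_i r(S_0\cup S_i)=R(S)+r(S_0)$. The cycle spaces of the three sets $S_0\cup S_i$ are independent modulo the cycle space of $S_0$, because the $S_i$ are disjoint. Their sum therefore has dimension
$$\sum_{i=1}^3\bigl(|S_0|+|S_i|-r(S_0\cup S_i)\bigr)-2\bigl(|S_0|-r(S_0)\bigr)=|S|-R(S)+r(S_0).$$

On each $S_0\cup S_i$, the vector $\omega_f$ is the coboundary of the indicator function of a class. So this sum lies in the part of the cycle space of $S$ orthogonal to $\omega_f$. That part has dimension $|S|-r(S)-\delta(S)$, which proves (7).

Lemma 10 and (7) give $|S|\le\rho(S)+R(S)$. By matroid partition, $E$ divides into a $(k-2,\ell-3)$-sparse set and forests on $X\cup Y$, $Y\cup Z$ and $Z\cup X$. The sparse set has at most $(k-2)n-\ell+3$ edges, and the forests have at most $2n-3$ together. These bounds sum to $|E|$. So the sparse set is tight, and the forests are trees spanning their vertex sets. ∎

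It remains to choose a central link or node. This is the usual centroid argument.

**Lemma 11 (Centers of a carving).** *Fix a carving and a weighting.*

(a) *If all weights are at most $2/3$, some split has both sides of weight at least $1/3$.*

(b) *If $n\ge3$ and all weights are at most $1/2$, some node has all its branches of weight at most $1/2$.*

*Proof.* If (a) fails, direct every link toward its side of weight greater than $2/3$. The resulting directed tree has a sink. A leaf cannot be a sink, by the bound on weights. A node cannot be one, since its three branches would have total weight less than $1$.

For (b), start at any node. If a branch has weight greater than $1/2$, it is not a single leaf, so step to the adjacent node in it. This walk never reverses a step, and so it stops. ∎

**Proof of Theorems 2 and 3.** A graph with a proper $\ell\mathsf Tk$ is tight, and hence is a tight pebble-game graph. For the other direction, let $G$ be tight.

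For Theorem 2, apply Theorem 1(a) and Lemma 11(a) with $w_1$. This gives the forest $F_1$ and leaves a $(k-1,\ell-2)$-tight graph. Repeat with $w_2,\dots,w_\eta$. Each step preserves $2k-\ell$, so the parameters stay in range. The final remainder is $(2k-\ell,2k-\ell)$-tight, and it splits into $2k-\ell$ spanning trees by [15, 20].

For Theorem 3, use Theorem 1(b) and Lemma 11(b) instead. Each of the three trees misses exactly one branch, so it has weight at least $1/2$. The step from $(k,\ell)$ to $(k-2,\ell-3)$ preserves $3k-2\ell$. After $\eta$ steps, the remainder is a union of $3k-2\ell$ spanning trees.

In both cases we have $\ell$ trees covering every vertex $k$ times. The decomposition is proper because $G$ is tight. ∎

**Proof of Corollary 4.** The lower bounds follow from Theorems 2 and 3, with all the $w_i$ equal. For the upper bounds, recall that each vertex is missed by exactly $\eta\ge1$ trees.

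Put weight $1/2$ on each of two vertices. Some tree misses one of them, so $c\le1/2$.

Now put weight $1/3$ on each of three vertices. If $\ell>3k/2$, then $3\eta>\ell$, so some tree misses two of them and $c\le1/3$. In a decomposition of forest type, some forest has at least two components, and one of these has weight at most $1/3$. ∎

## 8. An important special case: Laman graphs

By Theorem 2, every Laman graph is the edge-disjoint union of a spanning tree and two vertex-disjoint trees, each on at least $n/3$ vertices. By Theorem 3, for $n\ge 3$ it also has a proper $3\mathsf T2$ whose three trees each contain at least $n/2$ vertices.

**Remark.** The graph $K_{3,3}$ attains the first bound. If it is split into two connected triples, the edges between the triples contain a $4$-cycle, so they cannot all lie in the spanning tree. Thus the sizes cannot be prescribed as in the Győri–Lovász theorem. The carving of Theorem 1(a) also cannot always be taken to come from a caterpillar.

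In this case the linear model needs no generic parameters. Given a carving, let the **turning matrix** of $G$ be the signed edge–vertex incidence matrix with one extra column $\omega_t$ for each node $t$. Its entries are $0$ and $\pm1$.

**Corollary 12 (Laman graphs and turning matrices).** *A graph with $2n-3$ edges is Laman if and only if its turning matrix has rank $2n-3$ for some carving.*

*Proof.* Let $G$ be Laman, and apply Lemma 5 with $j=1$. The $\lambda_e$ are scalars, and they are non-zero by (i). Rescaling rows, we may take them all equal to $1$. Then $C$ is the column space of the incidence matrix, and $\omega_t$ represents $\pm3\tau_t(1)$. Lemma 9 gives full rank.

Conversely, suppose that the rows are independent. Then there are no loops. Take a set of $n'\ge2$ vertices. Exactly $n'-2$ nodes have all three branches meeting this set. For every other node, $\omega_t$ is a coboundary on the edges that the set spans. Those edges therefore number at most $(n'-1)+(n'-2)$. ∎

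## 9. Conclusions and open problems

We have shown that every tight graph in the upper range has a sparsity-certifying decomposition in which all the trees are large, and we have found the optimal weighted bound for every $k$ and $\ell$.

Our optimality proof uses weights concentrated on a few vertices. For uniform weights we know only small extremal examples, such as $K_3$ and $K_{3,3}$.

**Problem 1.** Does every Laman graph have a removable split with both sides of size $n/2-o(n)$?

Our proof chooses a new carving after each forest is deleted.

**Problem 2.** Can $\eta$ carvings be fixed in advance, so that every choice of one split from each is realized by a decomposition of forest type?

We have made no claim about running time.

**Problem 3.** Find the decompositions of Theorems 2 and 3 by a pebble game algorithm.
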